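\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\R}{\mathbb R}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\can}{\omega_{\mathrm{can}}}
\newcommand{\ax}[1]{\textbf{\underline{A.#1}}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Relational symplectic groupoids on the cotangent bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Synopsis}
Contreras proved that every Poisson manifold $(M,\Pi)$ is integrated by a regular relational symplectic groupoid. Its underlying space is infinite dimensional: it is the cotangent bundle of the path space of $M$. Cattaneo and Contreras asked whether an equivalent finite dimensional model always exists.

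We prove that it does, and that it can be built on $T^*M$ itself, with the canonical symplectic form and with multiplication by $-1$ as the inversion. If $M$ is connected and has dimension $n$, one can also use the standard symplectic $\R^{2n}$. The dimension $2n$ is the smallest possible. We also prove that a finite dimensional model with an embedded multiplication relation exists if and only if $\Pi$ is integrable in the usual sense.

\tableofcontents

\section{Introduction}
\subsection{Conventions and notations}
\begin{itemize}
\item Finite dimensional manifolds are Hausdorff and second countable, except that Lie groupoids may be non-Hausdorff. Throughout, $(M,\Pi)$ is a Poisson manifold of dimension $n$, and $\Pi^\sharp\alpha=\Pi(\alpha,\cdot)$.
\item A cotangent bundle carries the form $\can=\sum dq^i\wedge dp_i$ and the antisymplectic involution $\sigma(\xi)=-\xi$.
\item A \emph{Hamiltonian vector} of a covector $\beta$ is a vector $v$ with $\omega(v,\cdot)=\beta$. We put $\{f,g\}=X_f(g)$.
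\item In a groupoid, $\gamma\gamma'$ is defined when $t(\gamma)=s(\gamma')$.
\item Relations are written with $\nrightarrow$, and $F^\dagger$ is the transpose of $F$. A bar over a symplectic manifold changes the sign of its form.
\item As in \cite{Con,CC15}, an \emph{immersed Lagrangian submanifold} is given by a Lagrangian immersion, which need not be injective. Compositions and equalities refer to the images. In particular, a countable union of Lagrangian submanifolds is an immersed Lagrangian submanifold. A \emph{sheet} is the image of an open set on which the immersion is an embedding.
\end{itemize}

\subsection{Motivation}
A Poisson manifold need not be the base of any symplectic groupoid \cite{CrF03,CrF04}. Two substitutes always exist. The first is local: a neighbourhood of the zero section of $T^*M$ is a local symplectic groupoid \cite{CDW,Kar,Wei}. The second is the foliated space of cotangent paths of Cattaneo and Felder \cite{CaF}. Its leaves form a groupoid $G$, which is smooth exactly when $\Pi$ is integrable.

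Contreras avoids the passage to the leaf space by letting the multiplication be an immersed canonical relation. The main theorem of his thesis \cite[Theorem 3.5.1]{Con}, published in \cite{CC15}, states that the cotangent bundle $T^*PM$ of the path space is then a regular \emph{relational symplectic groupoid} integrating $(M,\Pi)$. The following question is raised in \cite[\S1]{CC12}.
\begin{itemize}
\item Is this relational symplectic groupoid always equivalent to a finite dimensional one?
\end{itemize}
The introduction of \cite{CC15} presents infinite dimension as the price of treating non-integrable Poisson manifolds, and we know of no later answer.

The closest earlier work is that of Tseng and Zhu \cite{TZ1,TZ2}. They use transversals to the foliation to present $G$ as an \'etale stack with a symplectic form. Section \ref{etale} translates this idea into the language of relations, and this already gives a finite dimensional model (Remark \ref{cheap}). That model is a disjoint union of small balls. Our main task is to replace it by one fixed symplectic manifold that does not depend on $\Pi$. In effect, we extend the local symplectic groupoid from a neighbourhood of the zero section to the whole of $T^*M$.

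Several of our tools come from elsewhere. Near the zero section we use the spray construction of Crainic and M\u{a}rcu\c{t} \cite{CM}, put in Darboux form as in \cite{CD}. The flexibility of symplectic immersions goes back to Gromov \cite[\S3.4]{Gro}, and winding a long strip into a small disc is a standard device. We need a relative and equivariant statement, which we prove directly by adding one small bump at a time, as in Grauert's method in complex analysis \cite{Gra}. Our integrability criterion is modelled on the theorem of Crainic and Fernandes on complete symplectic realizations \cite{CrF04}.

\subsection{Summary of the main results}
The first theorem answers the question above.
\begin{enumerate}
\item \textbf{Theorem \ref{main}.} \emph{For every Poisson manifold $(M,\Pi)$ there is an immersed Lagrangian submanifold $L\subset(T^*M,\can)^3$ such that $(T^*M,L,\sigma)$ is a regular relational symplectic groupoid that integrates $(M,\Pi)$ and is equivalent to $T^*PM$. If $M$ is connected, the same holds for the standard $\R^{2n}$ with inversion $(q,p)\mapsto(q,-p)$.}

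Thus the space, the symplectic form and the inversion can be fixed in advance. Only $L$ depends on $\Pi$. Two limits to any further improvement are given by the next result.

\item \textbf{Theorem \ref{sharp}.} \emph{Every finite dimensional regular relational symplectic groupoid $(\cG,L,I)$ over $(M,\Pi)$ has $\dim\cG\geq 2n$. If $L$ is embedded, then $\Pi$ is integrable.}

When $\Pi$ is integrable, the relation $L$ of Theorem \ref{main} is embedded, so embeddedness characterizes integrability. In \cite[\S3.5]{Con} embedding properties of the path space model are deduced from integrability. The implication above goes in the other direction, and it applies to all finite dimensional models.
\end{enumerate}

\subsection{Structure of the paper}
Section \ref{background} recalls the definitions and the facts about the path space that we use. Section \ref{etale} shows that a relational symplectic groupoid is obtained from any surjective \'etale map to $G$ that respects inversion. Section \ref{wrapping} constructs symplectic immersions of a cotangent bundle into thin subsets of itself. Theorems \ref{main} and \ref{sharp} are proved in Sections \ref{mainsec} and \ref{embedding}. Section \ref{persp} lists what remains open.

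\section{Relational symplectic groupoids}\label{background}
This section fixes the form of the axioms, describes the Poisson structure on the space of objects, and recalls the path space model.

\subsection{Definitions}
Let $\cG$ be a weak symplectic Banach manifold, $L\subset\cG^3$ an immersed Lagrangian submanifold and $I$ an antisymplectomorphism of $\cG$. Put
\begin{align*}
L_3&=\{(x,y,Iz)\mid (x,y,z)\in L\}\colon\ \cG\times\cG\nrightarrow\cG,\\
L_1&=\{z\mid (x,Ix,z)\in L_3\text{ for some }x\},\\
L_2&=L_3\circ(L_1\times\Id)\colon\ \cG\nrightarrow\cG.
\end{align*}

\begin{definition}[\cite{Con,CC15}]
The triple $(\cG,L,I)$ is a \emph{relational symplectic groupoid} if $L_1$, $L_2$, $L_3$ and the compositions below are immersed Lagrangian submanifolds, and the following hold.
\begin{itemize}
\item[\ax1] $L$ is invariant under cyclic permutations.
\item[\ax2] $I^2=\Id$.
\item[\ax3] $(x,y,z)\in L_3$ if and only if $(Iy,Ix,z)\in L$.
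\item[\ax4] $L_3\circ(L_3\times\Id)=L_3\circ(\Id\times L_3)$.
\item[\ax5] $L_3\circ(L_1\times L_1)=L_1$.
\item[\ax6] $L_2=L_3\circ(\Id\times L_1)=L_2^\dagger$, \ $I\circ L_2=L_2\circ I$, \ $L_2\circ L_1=L_1$, and $L_2\circ L_3=L_3\circ(L_2\times L_2)=L_3$.
\end{itemize}
It is \emph{regular} if the following also hold.
\begin{itemize}
\item[\ax7] The image $C$ of $L_2$ is an immersed submanifold of $\cG$.
\item[\ax8] $L_2$ has finite codimension in $C\times C$, and $M=L_1/L_2$ is a finite dimensional manifold.
\item[\ax9] The pairs $(c,[l])$ such that $l\in L_1$ and $(l,c,g)\in L_3$ for some $g$ form the graph of a surjective submersion $s\colon C\to M$, constant on the classes of $L_2$. Every function $s^*f$ has a Hamiltonian vector field on $C$.
\end{itemize}
\end{definition}

We read A.7--A.9 with the following understanding: $C$ is injectively immersed, the immersion defining $L_i$ is smooth as a map to $C^i$, and $L_1\to M$ is a submersion. The finite codimension in A.8 and the last sentence of A.9 were added in \cite{CC15}. They are automatic in finite dimensions. Indeed, a Lagrangian subspace of $TC\oplus TC$ contains $TC^\perp\oplus TC^\perp$. Applying this to $TL_2$ shows that $C$ is coisotropic and that $ds$ vanishes on $TC^\perp$.

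In the regular case $C/L_2$ is a groupoid over $M$ with source $s$ \cite[\S3.3]{Con}. The set $L_1$ consists of the points whose class is a unit, and
\[L_3=\{(a,b,c)\in C^3\mid [a][b]=[c]\}.\]

\begin{definition}
A \emph{morphism} is an immersed Lagrangian relation $F\colon\cG\nrightarrow\mathcal H$ with $F\circ I_{\cG}=I_{\mathcal H}\circ F$ and $F\circ L_{\cG}=L_{\mathcal H}\circ(F\times F)$. It is an \emph{equivalence} if $F^\dagger$ is also a morphism, $F^\dagger\circ F=(L_2)_{\cG}$ and $F\circ F^\dagger=(L_2)_{\mathcal H}$.
\end{definition}

The last two identities are not part of the definition in \cite{Con}, so our notion of equivalence is at least as strong as the one used there.

\subsection{Poisson structure on $M$}
\begin{lemma}\label{tangent}
Let $(\cG,L,I)$ be regular and let $(a,b,c)$ lie on a sheet $\Lambda$ of $L_3$. If $\alpha\in T^*_{s(a)}M$, and $v\in T_aC$ and $v'\in T_cC$ are Hamiltonian vectors of $s^*\alpha$ for $\omega|_C$, then $(v,0,v')$ is tangent to $\Lambda$.
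\end{lemma}
\begin{proof}
The first and third components of a point of $\Lambda$ have the same source. Hence, for $(w_1,w_2,w_3)\in T\Lambda$,
\[-\omega(v,w_1)+\omega(v',w_3)=-\alpha(ds\,w_1)+\alpha(ds\,w_3)=0.\]
So $(v,0,v')\in T\Lambda^\perp=T\Lambda$.
\end{proof}

\begin{proposition}\label{poisson}
If $(\cG,L,I)$ is regular, there is a unique Poisson structure $\Pi$ on $M$ for which $s$ is forward Dirac, that is, $ds(v)=\Pi^\sharp\alpha$ for every Hamiltonian vector $v\in TC$ of $s^*\alpha$.
\end{proposition}
\begin{proof}
If $s(a)=s(c)$, then $(a,b,c)\in L_3$ for some $b$, and Lemma \ref{tangent} gives $ds(v)=ds(v')$. So the formula defines $\Pi^\sharp$. The bracket satisfies $s^*\{f,g\}=\omega(X_{s^*g},X_{s^*f})$, so it is smooth and skew. Since $\omega$ is closed, $[X_{s^*f},X_{s^*g}]$ is a Hamiltonian vector field of $s^*\{f,g\}$. This gives the Jacobi identity.
\end{proof}

This is the usual argument for symplectic groupoids \cite{CDW}. It does not use connectedness of the $s$-fibres, which is assumed in \cite[\S3.3.1]{Con} and conjectured there to be unnecessary; see also \cite[\S3.1]{CC15}.

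Following \cite{Con}, a regular relational symplectic groupoid \emph{integrates} $(M,\Pi)$ if it induces $\Pi$ on $L_1/L_2=M$ and, when $\Pi$ is integrable, it is equivalent to a symplectic groupoid of $(M,\Pi)$.

\subsection{The path space}
Fix a finite $k\geq1$. Let $T^*PM$ be the Banach manifold of $C^k$ paths $a\colon[0,1]\to T^*M$ whose base path $\underline a$ is of class $C^{k+1}$. Its weak symplectic form is
\[\Omega(\delta_1a,\delta_2a)=\int_0^1\can(\delta_1a(\tau),\delta_2a(\tau))\,d\tau.\]
Let $\cP\subset T^*PM$ be the set of \emph{cotangent paths}, defined by $d\underline a/d\tau=\Pi^\sharp a$. Put
\[s(a)=\underline a(0),\qquad t(a)=\underline a(1),\qquad (Ia)(\tau)=-a(1-\tau).\]

Fix a smooth nondecreasing function $\varsigma\colon[0,1]\to[0,1]$ that is $0$ near $0$ and $1$ near $1$. If $t(a)=s(b)$, the concatenation $a\star b$ is $2\varsigma'(2\tau)\,a(\varsigma(2\tau))$ for $\tau\le\frac12$ and $2\varsigma'(2\tau-1)\,b(\varsigma(2\tau-1))$ for $\tau\geq\frac12$. It depends smoothly on $(a,b)$, and a change of variables gives
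\begin{equation}\label{additive}
I^*\Omega=-\Omega,\qquad \star^*\Omega=\mathrm{pr}_1^*\Omega+\mathrm{pr}_2^*\Omega.
\end{equation}

A \emph{cotangent homotopy} between two cotangent paths is a $C^1$ Lie algebroid morphism $T[0,1]^2\to T^*M$ that restricts to these paths on two opposite sides and to zero on the other two. The \emph{monodromy group} $\mathcal N_y$ consists of the central elements of the Lie algebra $\ker\Pi^\sharp_y$ which, as constant paths, are homotopic to the zero path.

\begin{theorem}[{\cite[\S\S3--4]{CaF}, \cite{CrF03,CrF04}}]\label{known}\leavevmode
\begin{enumerate}
\item $\cP$ is a coisotropic Banach submanifold of $T^*PM$. The kernel of $\Omega|_{\cP}$ is tangent to a foliation of codimension $2n$, whose leaves are the homotopy classes. The maps $s,t\colon\cP\to M$ are submersions and are constant on the leaves.
\item Concatenation, the map $I$ and the zero paths make the leaf space $G$ a groupoid over $M$.
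\item $\Pi$ fails to be integrable if and only if some sequence of nonzero elements $v_j\in\mathcal N_{y_j}$ converges to a point of the zero section.
\item If $\Pi$ is integrable, then $G$ is a symplectic groupoid of $(M,\Pi)$, and $\cP\to G$ is a submersion that pulls the symplectic form back to $\Omega|_{\cP}$.
\end{enumerate}
\end{theorem}

The relational symplectic groupoid of \cite[Theorem 3.5.1]{Con} is $T^*PM$, with the inversion $I$ and the relation $\{(a,b,c)\in\cP^3\mid[a][b]=[c]^{-1}\}$.

We give $G$ the quotient topology. Since $\cP$ is second countable, every open cover of $G$ has a countable subcover. If $M$ is connected, so is $G$, because the paths $\tau\mapsto\lambda a(\lambda\tau)$, $0\le\lambda\le1$, join $a$ to a zero path.

\section{\'Etale maps and the relational axioms}\label{etale}
Here we reduce the main theorem to the construction of one map to $G$. No smooth structure on $G$ is assumed.

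\subsection{\'Etale maps}
\begin{definition}
Let $A$ be a second countable Banach manifold with a $2$-form $\beta$. A map $A\to G$ \emph{has form $\beta$} if near every point it lifts to a smooth map $u$ into $\cP$ with $u^*\Omega=\beta$. A map $\Phi\colon Y\to G$ from a symplectic $2n$-manifold $(Y,\omega)$ is \emph{\'etale} if it has form $\omega$. If $Y$ has an antisymplectic involution $\sigma$, we call $\Phi$ \emph{equivariant} when $\Phi(\sigma y)=\Phi(y)^{-1}$ for all $y$.
\end{definition}

The local lifts of an \'etale map are transversals to the foliation. Hence $s\circ\Phi$ and $t\circ\Phi$ are submersions. Conversely, a small transversal through any path gives an \'etale map from a ball. Being \'etale is a local condition, and it is preserved by precomposition with local symplectomorphisms. By \eqref{additive}, it is also preserved by precomposing with an antisymplectomorphism and then inverting in $G$.

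\begin{lemma}\label{sheets}
Let $\Phi\colon(Y,\omega)\to G$ be \'etale and let $v\colon A\to G$ have form $\beta$. Then $\{(x,y)\mid v(x)=\Phi(y)\}$ is a countable union of graphs of smooth maps $h$, from open subsets of $A$ to $Y$, with $h^*\omega=\beta$.
\end{lemma}
\begin{proof}
Cover $\cP$ by countably many foliation charts $O_i$. Let $\pi_i\colon O_i\to T_i$ be the projection onto the space of plaques. The form $\Omega|_{\cP}$ is closed and has kernel $\ker d\pi_i$, so on $O_i$ it is the pullback of a symplectic form on $T_i$.

Each $O_i\cap O_j$ is a countable union of open sets on which $\pi_j=\vartheta\circ\pi_i$, where $\vartheta$ is a symplectomorphism between the projections of that open set. Let $\Gamma$ be the countable set of finite compositions of these maps. Two points $a\in O_i$ and $b\in O_j$ lie on the same leaf if and only if $\pi_j(b)=\vartheta(\pi_i(a))$ for some $\vartheta\in\Gamma$.

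Cover $A$ and $Y$ by countably many open sets with lifts $u\colon A'\to O_i$ and $u'\colon Y'\to O_j$, chosen so that $\pi_j\circ u'$ is a symplectic embedding. The required maps are $h=(\pi_j\circ u')^{-1}\circ\vartheta\circ\pi_i\circ u$, for $\vartheta\in\Gamma$.
\end{proof}

\begin{corollary}\label{open}
\'Etale maps are open. If $\Phi,\Phi'$ are \'etale and $\Phi(y)=\Phi'(y')$, then near $y$ we have $\Phi=\Phi'\circ\psi$, for a symplectic embedding $\psi$ with $\psi(y)=y'$.
\end{corollary}
\begin{proof}
For the first statement apply Lemma \ref{sheets} to the projection $\cP\to G$ and to the restrictions of the \'etale map to open sets. For the second, apply it to $\Phi$ and $\Phi'$.
\end{proof}

\subsection{A neighbourhood of the units}
\begin{lemma}\label{spray}
There are a $\sigma$-invariant open neighbourhood $U$ of the zero section in $(T^*M,\can)$ and an equivariant \'etale map $\Phi_0\colon U\to G$ with $\Phi_0(0_x)=1_x$. For $\alpha\in T_x^*M$, the differential of $s\circ\Phi_0$ sends the Hamiltonian vector of $(s\circ\Phi_0)^*\alpha$ at $0_x$ to $\Pi^\sharp\alpha$.
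\end{lemma}
\begin{proof}
Choose a linear connection on $T^*M$. Let $\varphi_\tau$ be the flow of the vector field whose value at $\xi$ is the horizontal lift of $\Pi^\sharp\xi$. Its trajectories are cotangent paths, it fixes the zero section, and $\varphi_\tau\circ\sigma=\sigma\circ\varphi_{-\tau}$. On $T_{0_x}T^*M=T_xM\oplus T_x^*M$ we have
\[d\varphi_\tau(v,\theta)=(v+\tau\Pi^\sharp\theta,\theta).\]
For $\xi$ near the zero section define $e(\xi)\in\cP$ by $e(\xi)(\tau)=\varphi_{\tau-1/2}(\xi)$. Then $e\circ\sigma=I\circ e$, and the closed form
\[\omega'=e^*\Omega=\int_{-1/2}^{1/2}\varphi_\tau^*\can\,d\tau\]
satisfies $\sigma^*\omega'=-\omega'$. At points of the zero section $\varphi_\tau^*\can-\can$ is linear in $\tau$, so $\omega'=\can$ there.

The differential of $s\circ e$ at $0_x$ is $(v,\theta)\mapsto v-\frac12\Pi^\sharp\theta$. So the Hamiltonian vector of $(s\circ e)^*\alpha$ is $(\frac12\Pi^\sharp\alpha,-\alpha)$, and it is sent to $\Pi^\sharp\alpha$.

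The radial homotopy formula gives a primitive $\lambda$ of $\omega'-\can$ that vanishes at the zero section and satisfies $\sigma^*\lambda=-\lambda$. The corresponding Moser vector field is $\sigma$-invariant. Its flow gives a diffeomorphism $\mu$ between neighbourhoods of the zero section that fixes this section, commutes with $\sigma$ and satisfies $\mu^*\omega'=\can$. Take $\Phi_0=[e\circ\mu]$.
\end{proof}

\subsection{Verification of the axioms}
\begin{proposition}\label{pullback}
Let $(Y,\omega)$ be a symplectic $2n$-manifold with an antisymplectic involution $\sigma$. Let $\Phi\colon Y\to G$ be \'etale, equivariant and surjective, and put
\[L=\{(x,y,z)\in Y^3\mid\Phi(x)\Phi(y)=\Phi(z)^{-1}\}.\]
Then $(Y,L,\sigma)$ is a regular relational symplectic groupoid with $C=Y$ and source $s\circ\Phi$. It integrates $(M,\Pi)$ and is equivalent to $T^*PM$. If $\Pi$ is integrable, then $L$ is embedded.
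\end{proposition}
\begin{proof}
\emph{Smoothness and Lagrangianity.} For $m\geq1$ let $Y^{(m)}\subset Y^m$ consist of the tuples whose images under $\Phi$ are composable. It is a submanifold of dimension $(m+1)n$, because $s\circ\Phi$ and $t\circ\Phi$ are submersions. Concatenating local lifts and using \eqref{additive}, we see that the product $Y^{(m)}\to G$ has form $\sum\mathrm{pr}_i^*\omega$. By Lemma \ref{sheets},
\[R_m=\{(y_1,\dots,y_m,z)\mid\Phi(y_1)\cdots\Phi(y_m)=\Phi(z)\}\subset\overline Y^m\times Y\]
is a countable union of isotropic submanifolds of dimension $(m+1)n$. It is therefore an immersed Lagrangian submanifold.

The unit map $M\to G$ has form $0$. By the same lemma, the preimage $R_0\subset Y$ of the units is a countable union of images of Lagrangian local sections of $s\circ\Phi$.

\emph{Axioms A.1--A.6.} By equivariance $L=(\Id\times\Id\times\sigma)(R_2)$. So $L$ is an immersed Lagrangian submanifold of $Y^3$, and $L_3=R_2$. A triple lies in $L$ when the product of its images is a unit, which proves A.1. Axiom A.2 is assumed, and A.3 is the identity $(\gamma\gamma')^{-1}=\gamma'^{-1}\gamma^{-1}$.

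Since $\Phi$ is onto, every intermediate element of $G$ in a composition has a preimage in $Y$. So compositions of these relations are computed in $G$. This gives $L_1=R_0$ and $L_2=R_1$. Both sides of A.4 equal $R_3$, and both sides of A.5 equal $R_0$. The identities of A.6 follow from the unit laws of $G$. Each of their terms is $R_0$, $R_1$, $R_2$ or $(\Id\times\sigma)(R_1)$, so it is Lagrangian.

\emph{Axioms A.7--A.9.} The relation $R_1$ contains the diagonal, so $C=Y$. The map $s\circ\Phi$ identifies $L_1/L_2$ with $M$, and it is a local diffeomorphism on each sheet of $L_1$. The relation in A.9 is the graph of $s\circ\Phi$.

\emph{The Poisson structure.} Given $x\in M$, choose $y$ with $\Phi(y)=1_x$. By Corollary \ref{open}, near $y$ we have $\Phi=\Phi_0\circ\psi$ with $\psi$ symplectic and $\psi(y)=0_x$. By Lemma \ref{spray}, the structure of Proposition \ref{poisson} equals $\Pi$ at $x$.

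\emph{The equivalence.} Put
\[F=\{(a,y)\in\cP\times Y\mid[a]=\Phi(y)\}\colon\ T^*PM\nrightarrow Y.\]
By Lemma \ref{sheets}, $F$ is a countable union of graphs of maps $h$ with $h^*\omega=\Omega|_{\cP}$. Each graph is isotropic. The kernel $T\cP^\perp$ of $\Omega|_{\cP}$ has codimension $2n$, so $dh$ is onto and $\ker dh=T\cP^\perp$. Suppose that $(v,\zeta)$ is orthogonal to the graph of $dh$, and choose $v_0\in T\cP$ with $dh(v_0)=\zeta$. Then $v-v_0\in T\cP^\perp=\ker dh$, so $(v,\zeta)$ lies on the graph. Thus $F$ is Lagrangian.

Both $\cP\to G$ and $\Phi$ are surjective and equivariant, and on both sides the multiplication is pulled back from $G$. It follows that $F$ and $F^\dagger$ intertwine the inversions and the relations $L$. For the same reason, $F^\dagger\circ F$ and $F\circ F^\dagger$ are the relations of having the same image in $G$, which are the two relations $L_2$.

\emph{The integrable case.} By Theorem \ref{known}(4), $\Phi$ is now a surjective local symplectomorphism onto the symplectic groupoid $G$. Its graph is an equivalence, by the previous paragraph. The set $L$ is the preimage of an embedded submanifold of $G^3$ under a local diffeomorphism, so it is embedded.
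\end{proof}

\begin{remark}\label{cheap}
Let $T$ be a countable disjoint union of transversals meeting every leaf, as in \cite{TZ1,TZ2}. Proposition \ref{pullback} applies to $Y=T\sqcup\overline T$, where $\sigma$ exchanges the two copies and the second copy is mapped to $G$ by taking inverses. This settles the question of \cite{CC12}. The next two sections show that $Y$ can be taken to be $T^*M$.
\end{remark}

\section{Symplectic immersions of a cotangent bundle}\label{wrapping}
No Poisson structure appears in this section. Let $N$ be a manifold. Let $Q\colon T^*N\to[0,\infty)$ be a smooth function that is a quadratic form, possibly degenerate, on each fibre. Put $E=\{Q\le1\}$. Our goal is the following.

\begin{theorem}\label{wrap}
For every open neighbourhood $V$ of $E$ there is a local symplectomorphism $g\colon T^*N\to V$ that commutes with $\sigma$ and is the identity on $E$.
\end{theorem}

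We first wind a strip into a small rectangle. We use this to absorb one Darboux cube, and then we exhaust $T^*N$ by adding cubes.

\subsection{Winding a strip}
\begin{lemma}\label{spiral}
For $r,\epsilon>0$ there is an area preserving immersion $w\colon(-r,r)\times\R\to\R^2$ with the following properties.
\begin{enumerate}
\item $w(q,p)=(q,p)$ for $p\le\epsilon/4$.
\item $w(q,p)\in(-r,r)\times(0,\epsilon)$ for $p>0$.
\item There are $p_0,\ell>0$ such that $w(q,p+\ell)=w(q,p)$ for $p\geq p_0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose a smooth unit speed curve $c\colon\R\to\R^2$ with $c(\tau)=(0,\tau)$ for $\tau\le\epsilon/2$, which afterwards stays in a compact subset of $(-r,r)\times(0,\epsilon)$ and eventually runs round a circle. Let $\nu$ be the unit normal with $\det(\nu,c')=1$. Write $\nu'=\kappa c'$; the function $\kappa$ is bounded.

The map $(v,\tau)\mapsto c+v\nu$ has Jacobian $1+\kappa v$. Substitute $v=2u/(1+\sqrt{1+2\kappa u})$, so that $v+\frac12\kappa v^2=u$. The resulting map $b(u,\tau)$ has Jacobian $1$. It is the identity for $\tau\le\epsilon/2$. For small $\delta>0$ it is also defined on $\{|u|<\delta\}$, and it sends $\{|u|<\delta,\ \tau\geq\epsilon/2\}$ into $(-r,r)\times(0,\epsilon)$.

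Choose a smooth function $\lambda$ with $\lambda(p)=p$ for $p\le\epsilon/4$, with $\lambda'\geq1$, and with $\lambda'$ equal to a constant larger than $r/\delta$ wherever $\lambda\geq\epsilon/3$. Then $w(q,p)=b\bigl(q/\lambda'(p),\lambda(p)\bigr)$ has the required properties.
\end{proof}

\subsection{Absorbing a cube}
Let $D\subset D'$ be $\sigma$-invariant subsets of $T^*N$. We write $D'\searrow D$ if, for every open neighbourhood $V$ of $D$, there is a local symplectomorphism from an invariant open neighbourhood of $D'$ to $V$ that commutes with $\sigma$ and is the identity on $D$. This relation is transitive. It still holds if $D'$ is replaced by a smaller invariant set containing $D$.

In Darboux coordinates $(q,p,z)\in\R\times\R\times\R^{2d-2}$, where $d=\dim N$, we write the symplectic form as $dq\wedge dp+\omega_z$. A \emph{Darboux cube} is a set $B_r=\{|q|,|p|,|z|_\infty<r\}$ such that the closed cube lies in the range of the chart. We denote the closed cube by $\overline B_r$.

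\begin{lemma}\label{cube}
Let $D$ be invariant, and let $B$ be a Darboux cube with $\overline B\cap\sigma\overline B=\emptyset$ and $D\cap\overline B=\overline B\cap\{p\le0\}$. Then $D\cup B\cup\sigma B\searrow D$.
\end{lemma}
\begin{proof}
We may assume that $V$ is invariant. Let $B=B_r$. By compactness there is $\epsilon\in(0,r)$ with $\overline B\cap\{p\le\epsilon\}\subset V$. Take $w$ from Lemma \ref{spiral}, and put $K=\overline B\cap\{p\geq\epsilon/4\}$. Define the map to be $w\times\Id_z$ on $B$, its conjugate by $\sigma$ on $\sigma B$, and the identity on $V\setminus(K\cup\sigma K)$. These definitions agree on overlaps by Lemma \ref{spiral}(1), and the values lie in $V$ by Lemma \ref{spiral}(2).
\end{proof}

\subsection{The exhaustion}
By homogeneity, $\Sigma=\{Q=1\}$ is a hypersurface, and $(\xi,\tau)\mapsto e^\tau\xi$ identifies $\Sigma\times\R$ with $\{Q>0\}$. The involution $\sigma$ has no fixed point in this set. Let $\mathcal C$ be the set of smooth, nonnegative, compactly supported, $\sigma$-invariant functions on $\Sigma$. For $\phi\in\mathcal C$ put
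\[E_\phi=\{Q=0\}\cup\{(\xi,\tau)\mid\tau\le\phi(\xi)\}.\]
Thus $E_0=E$. We measure $C^1$ distances with a fixed metric on $\Sigma$.

\begin{lemma}\label{bump}
Let $\phi\in\mathcal C$ and $\xi_0\in\Sigma$. There are a neighbourhood $O\subset\Sigma$ of $\xi_0$ and a number $\delta>0$ with the following property. If $\phi_0\le\phi_1$ in $\mathcal C$ are $\delta$-close to $\phi$ in the $C^1$ norm, and $\phi_1-\phi_0$ is supported in $O\cup\sigma O$, then $E_{\phi_1}\searrow E_{\phi_0}$.
\end{lemma}
\begin{proof}
The function $\tau-\phi(\xi)$ has no critical points. So it is the coordinate $p$ of a Darboux chart centred at $(\xi_0,\phi(\xi_0))$. Choose $r$ so that $\overline B_{4r}$ lies in this chart and is disjoint from $\sigma\overline B_{4r}$. For small $\delta$, the implicit function theorem shows that $E_{\phi_0}$ is given in $\overline B_{4r}$ by $p\le h(q,z)$, where $h$ is as $C^1$-small as we wish.

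We straighten this graph. Let $\psi_q$, with $\psi_0=\Id$, be the flow in the variable $z$ of the time dependent Hamiltonian $-h(q,\cdot)$. Put $\tilde h(q,z)=h(q,\psi_q z)$ and
\[\Theta(q,p,z)=(q,\ p+\tilde h(q,z),\ \psi_qz).\]
Then
\[\Theta^*(dq\wedge dp)=dq\wedge dp+dq\wedge d_z\tilde h,\qquad \Theta^*\omega_z=\omega_z-dq\wedge d_z\tilde h,\]
so $\Theta$ is symplectic. For small $\delta$ it embeds $B_{3r}$ in $B_{4r}$, and both $\Theta$ and $\Theta^{-1}$ are uniformly close to the identity. Hence $B=\Theta(B_{2r})$ is a Darboux cube containing $B_r$. In the coordinates of $B$, the set $E_{\phi_0}$ is $\{p\le0\}$.

Finally choose $O$, and decrease $\delta$, so that $(\xi,\tau)\in B_r$ whenever $\xi\in O$ and $|\tau-\phi(\xi)|\le\delta$. Then $E_{\phi_1}\subset E_{\phi_0}\cup B\cup\sigma B$, and Lemma \ref{cube} applies.
\end{proof}

\begin{lemma}\label{collar}
If $\phi\le\phi'$ belong to $\mathcal C$, then $E_{\phi'}\searrow E_\phi$.
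\end{lemma}
\begin{proof}
Put $\rho=\phi'-\phi$ and $\phi^u=\phi+u\rho$ for $u\in[0,1]$. Fix $u_0$. Cover the support of $\rho$ by finitely many sets $O_i\cup\sigma O_i$ given by Lemma \ref{bump} for $\phi^{u_0}$. Let $\chi_1,\dots,\chi_m$ be a subordinate invariant partition of unity on this support.

If $u<u'$ are close enough to $u_0$, all the functions
\[\phi^u+(u'-u)(\chi_1+\dots+\chi_i)\rho,\qquad 0\le i\le m,\]
are as close to $\phi^{u_0}$ as that lemma requires. Applying it $m$ times gives $E_{\phi^{u'}}\searrow E_{\phi^u}$. The result follows from transitivity and the compactness of $[0,1]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{wrap}]
Choose $0=\phi_0\le\phi_1\le\cdots$ in $\mathcal C$ tending to infinity at every point. The interiors of the sets $E_{\phi_j}$ cover $T^*N$. Put $V_0=V$. By Lemma \ref{collar} we can choose, inductively, invariant neighbourhoods $V_j$ of $E_{\phi_j}$ and local symplectomorphisms $g_j\colon V_j\to V_{j-1}$ that commute with $\sigma$ and are the identity on $E_{\phi_{j-1}}$. The maps $g_1\circ\dots\circ g_j$ and $g_1\circ\dots\circ g_{j+1}$ agree on $E_{\phi_j}$. So they define the required map $g$.
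\end{proof}

\section{The main example: $T^*M$}\label{mainsec}
We can now prove the main result.

\begin{theorem}\label{main}
Let $(M,\Pi)$ be a Poisson manifold of dimension $n$.
\begin{enumerate}
\item There is an immersed Lagrangian submanifold $L\subset(T^*M,\can)^3$ such that $(T^*M,L,\sigma)$ is a regular relational symplectic groupoid. It integrates $(M,\Pi)$ and is equivalent to $T^*PM$. Moreover $C=T^*M$, the zero section lies in $L_1$, and $s(0_x)=x$.
\item If $M$ is connected, there is also a regular relational symplectic groupoid on the standard $\R^{2n}$, with inversion $(q,p)\mapsto(q,-p)$ and $C=\R^{2n}$, that integrates $(M,\Pi)$ and is equivalent to $T^*PM$.
\end{enumerate}
In both cases $L$ is embedded when $\Pi$ is integrable.
\end{theorem}

By Proposition \ref{pullback} we need an equivariant \'etale surjection onto $G$. Lemma \ref{spray} and Theorem \ref{wrap} give an equivariant \'etale map on all of $T^*M$, but its image is only a neighbourhood of the units. To make it surjective, we show that a change near one boundary point of a domain can reach any prescribed element of $G$. We then arrange for infinitely many copies of the same boundary point, and make a different change at each of them.

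\subsection{Reaching a prescribed element}
Let $W$ be a symplectic $2n$-manifold, $D\subset W$ a closed domain with smooth nonempty boundary, and $f\colon W\to G$ an \'etale map. A \emph{modification} of $f$ is an \'etale map $f'\colon W\setminus K\to G$, where $K\subset W\setminus D$ is compact, that agrees with $f$ outside a compact subset of $W$.

\begin{lemma}\label{finger}
If $M$ is connected, every $\gamma\in G$ is the value of some modification of $f$ at an interior point of $D$.
\end{lemma}
\begin{proof}
Fix $x\in\partial D$, and let $R\subset G$ be the set of values at $x$ of all modifications. Let $u\colon B\to G$ be an \'etale map from a ball whose image meets $R$. We claim that $u(B)\subset R$.

Choose a modification $f'$ with $f'(x)\in u(B)$. By Corollary \ref{open}, $f'=u\circ\psi$ on a neighbourhood $W'$ of $x$, where $\psi\colon W'\to B$ is a symplectic embedding. After shrinking $W'$, choose smooth coordinates in which $W'$ is the unit ball, $x$ is its centre and $D$ is the closed lower half. For $0<r<1$ let $S_r$ be the sphere of radius $r$, and put $H_r=S_r\cap D$.

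Given $b\in B$, choose $r$ with $b\notin\psi(H_r)$. The hemisphere $H_r$ is compact and does not separate $W'$, so $B\setminus\psi(H_r)$ is connected. Compactly supported symplectomorphisms act transitively on a connected symplectic manifold. So there is one, $\theta$, supported in $B\setminus\psi(H_r)$, with $\theta(\psi(x))=b$.

Define $f''=u\circ\theta\circ\psi$ inside $S_r$, and $f''=f'$ elsewhere. Remove from its domain the compact set $S_r\cap\psi^{-1}(\operatorname{supp}\theta)$, which does not meet $D$. The two formulas agree near the remaining points of $S_r$. So $f''$ is a modification of $f$ with $f''(x)=u(b)$, and the claim is proved.

The sets $u(B)$ are open and cover the connected space $G$. Hence $R=G$. Take a modification $f'$ with $f'(x)=\gamma$. Precompose it with a symplectomorphism that is supported in a small ball about $x$ and sends an interior point of $D$ to $x$. This gives the required modification.
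\end{proof}

\subsection{Proof of Theorem \ref{main}}
The components of $M$ can be treated separately, so assume that $M$ is connected. If $n\le1$, then $\Pi=0$ and $G$ is the symplectic groupoid $T^*M$. We take $\Phi=\Id$ for (1), and the cotangent lift of the universal covering $\R^n\to M$ for (2).

Assume from now on that $n\geq2$. For (1) put $N=M$. For (2) let $N\subset M$ be an open set diffeomorphic to $\R^n$, so that $(T^*N,\can,\sigma)$ is the standard $\R^{2n}$ with its reflection. Take $\Phi_0\colon U\to G$ from Lemma \ref{spray}, and replace $U$ by $U\cap T^*N$.

\medskip\noindent\textbf{Step 1. An infinite periodic tube.}
Choose coordinates $(q,y)\in\R\times\R^{n-1}$ on a chart of $N$, with dual coordinates $(p,\eta)$, and put $z=(y,\eta)$. Choose $r$ so that $\overline B_r\subset U$. Consider the tube
\[S=\{|q|<r,\ |z|_\infty<r\},\]
in which $p$ is unrestricted. Take $w$, $p_0$ and $\ell$ from Lemma \ref{spiral} with $\epsilon=r$. Let $\hat w$ be the map that equals $w$ for $p\geq0$ and commutes with $(q,p)\mapsto(q,-p)$. Then $\hat w\times\Id_z\colon S\to B_r$ is a local symplectomorphism. It commutes with $\sigma$ and is the identity for $|p|\le r/4$.

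Let $U'$ be obtained from $U$ by removing the closed set $\{|q|\le r,\ |z|_\infty\le r,\ |p|\geq r/4\}$. It is an invariant open neighbourhood of the zero section. The formulas
\[\Psi_0=\Phi_0\ \text{ on }U',\qquad \Psi_0=\Phi_0\circ(\hat w\times\Id_z)\ \text{ on }S\]
agree on $U'\cap S$. They define an equivariant \'etale map $\Psi_0\colon U'\cup S\to G$.

Choose a fibre metric $Q_0$ with $\{Q_0\le1\}\subset U'$. Choose a smooth function $\chi\colon N\to[0,1]$ with compact support in $\{|q|,|y|_\infty<r\}$, equal to $1$ on a neighbourhood $O$ of the origin. Put
\[Q=(1-\chi)\,Q_0+\chi\,\frac{4|\eta|^2}{r^2},\qquad E=\{Q\le1\}.\]
If $Q\le1$ at a point, then either $Q_0\le 1$ there, or $\chi>0$ and $|\eta|\le r/2$. Hence $E\subset U'\cup S$. Over $O$ we have $E=\{|\eta|\le r/2\}$, a condition that does not involve $p$.

\medskip\noindent\textbf{Step 2. Surjectivity.}
Since $n\geq2$, there is a point $x\in\partial E$ over the origin with $p(x)=p_0+\ell$. Let $W$ be a coordinate ball about $x$, of radius less than $\ell/2$, whose closure lies in $S$ and over $O$. Let $T$ be the translation $p\mapsto p+\ell$, and put $W_j=T^jW$ for $j\geq0$. Then
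\[T^j(E\cap W)=E\cap W_j,\qquad \Psi_0\circ T^j=\Psi_0\ \text{ on }W.\]
The sets $W_j$ and $\sigma W_j$ are pairwise disjoint and form a locally finite family.

Apply Lemma \ref{finger} to $\Psi_0|_W$ and $D=E\cap W$. As $f'$ runs through the modifications, the sets $f'(\operatorname{int}D)$ cover $G$, and they are open by Corollary \ref{open}. So countably many modifications $f_j\colon W\setminus K_j\to G$, $j\geq0$, suffice to cover $G$.

Define $\Psi$ to be $f_j\circ T^{-j}$ on $W_j\setminus T^jK_j$. Extend it by equivariance to the images of these sets under $\sigma$, and put $\Psi=\Psi_0$ outside the sets $W_j$ and $\sigma W_j$. Then $\Psi$ is an equivariant \'etale map on
\[V=(U'\cup S)\setminus\bigcup_{j\geq0}(T^jK_j\cup\sigma T^jK_j),\]
which is an invariant open neighbourhood of $E$. By construction $\Psi(E)=G$, and $\Psi=\Phi_0$ on the zero section.

\medskip\noindent\textbf{Step 3. Extension to $T^*N$.}
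Take $g\colon T^*N\to V$ from Theorem \ref{wrap}, and put $\Phi=\Psi\circ g$. This map is \'etale and equivariant. It equals $\Psi$ on $E$, so it is surjective and $\Phi(0_x)=1_x$. Proposition \ref{pullback} now gives all the assertions. \qed

\medskip
The source map yields a global form of the Karasev--Weinstein realization theorem.

\begin{corollary}
Every Poisson manifold admits a Poisson submersion $(T^*M,\can)\to(M,\Pi)$, defined on the whole cotangent bundle, that sends $0_x$ to $x$. If $M$ is connected, there is a surjective Poisson submersion from the standard $\R^{2n}$ onto $M$.
\end{corollary}

\section{Embedding conditions and integrability}\label{embedding}
In this section $(\cG,L,I)$ is any finite dimensional regular relational symplectic groupoid, and $\Pi$ is the Poisson structure that it induces on $M$. We do not assume that it is related to the path space.

\begin{theorem}\label{sharp}
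We have $\dim\cG\geq2n$. If $L$ is an embedded Lagrangian submanifold of $\cG^3$, then $\Pi$ is integrable.
\end{theorem}

The proof lifts cotangent homotopies to the groupoid $C/L_2$. A small monodromy element then produces a direction that cannot be tangent to a Lagrangian submanifold.

\subsection{Lifting cotangent paths}
Recall that $C$ is coisotropic and that $ds$ vanishes on $TC^\perp$. A \emph{slice} is a submanifold $Z\subset C$ with $TC=TZ\oplus TC^\perp$ along $Z$. It is symplectic, and $s|_Z$ is a Poisson submersion. For $z\in Z$ and $\alpha\in T^*_{s(z)}M$, let $X_\alpha(z)\in T_zZ$ be the Hamiltonian vector of $s^*\alpha$. This defines an action of the Lie algebroid $T^*M$ on $Z$.

A \emph{lift} of a cotangent path $a$ over an interval is a curve $c$ in a slice with $s\circ c=\underline a$ and $\dot c=X_a(c)$.

\begin{lemma}\label{compare}
If $c$ and $c'$ are lifts of the same path over the same interval, then $[c(\tau)]^{-1}[c'(\tau)]\in C/L_2$ does not depend on $\tau$.
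\end{lemma}
\begin{proof}
Fix $\tau_0$. Choose $b$ with $(c(\tau_0),b,c'(\tau_0))\in L_3$, and a sheet $\Lambda$ through this point. Extend $a(\tau)$ to time dependent $1$-forms $\alpha_\tau$ on $M$. Extend $X_{\alpha_\tau}$ from the two slices to Hamiltonian vector fields $X$ and $X'$ of $s^*\alpha_\tau$, defined on neighbourhoods of $c(\tau_0)$ and $c'(\tau_0)$ in $C$.

By Lemma \ref{tangent}, the vector field $(X,0,X')$ is tangent to $\Lambda$. So its integral curve $(c(\tau),b,c'(\tau))$ stays in $\Lambda$ for $\tau$ near $\tau_0$. Thus $[c]^{-1}[c']$ is locally constant.
\end{proof}

Taking $c'=c$ shows that the target of $[c(\tau)]$ is constant.

\begin{lemma}\label{closed}
If a cotangent path is homotopic to a zero path and has a lift $c$ over $[0,1]$, then $[c(0)]=[c(1)]$.
\end{lemma}
\begin{proof}
Let $\mathsf a\colon T[0,1]^2\to T^*M$ be the homotopy. It is a Lie algebroid morphism and $s$ is onto. So, by the Frobenius theorem, the square is covered by connected open sets $O_i$ with maps $c_i$ into slices that cover the base map of $\mathsf a$ and satisfy $dc_i=X_{\mathsf a}$.

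On $O_i$ consider all maps $[c_i]\cdot\gamma$, where $\gamma\in C/L_2$ is a constant for which the product is defined. Two distinct maps of this family differ at every point. By Lemma \ref{compare}, the families of $O_i$ and $O_j$ coincide on each component of $O_i\cap O_j$. Their germs therefore form a covering space of the square. Since the square is simply connected, there is a map $\mathsf D\colon[0,1]^2\to C/L_2$ that is locally of this form.

The morphism $\mathsf a$ restricts to zero on three sides, so $\mathsf D$ is constant along their union. Hence $\mathsf D$ takes the same value at the two ends of the fourth side. Along that side $[c]^{-1}\mathsf D$ is constant, by Lemma \ref{compare}. It follows that $[c(0)]=[c(1)]$.
\end{proof}

\subsection{Proof of Theorem \ref{sharp}}
The manifold $L_1$ has dimension $\frac12\dim\cG$ and submerses onto $M$. This gives the inequality.

Suppose that $L$, and hence $L_3$, is embedded, and that $\Pi$ is not integrable. By Theorem \ref{known}(3) there are nonzero $v_j\in\mathcal N_{y_j}$ converging to some $0_x$. Fix a norm on $T^*M$. Passing to a subsequence, we may assume that $v_j/|v_j|\to\alpha\in T^*_xM$, with $\alpha\neq0$.

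Choose a smooth local section $\varepsilon$ of $L_1\to M$ near $x$, and put $l=\varepsilon(x)$ and $l_j=\varepsilon(y_j)$. Since $ds$ vanishes on $TC^\perp$, the image of $d\varepsilon$ meets $TC^\perp$ only in $0$. After restricting $\varepsilon$, we can therefore choose a slice $Z$ containing its image.

For large $j$ the constant path $v_j$ has a lift $c_j\colon[0,1]\to Z$ starting at $l_j$, and these lifts converge uniformly to $l$. In a chart of $\cG$ at $l$,
\[\frac{c_j(1)-l_j}{|v_j|}=\int_0^1X_{v_j/|v_j|}(c_j(\tau))\,d\tau\longrightarrow X_\alpha(l).\]
By Lemma \ref{closed}, $[c_j(1)]=[l_j]$, and this class is a unit. So both $(l_j,l_j,l_j)$ and $(l_j,l_j,c_j(1))$ lie in $L_3$, and both converge to $(l,l,l)$. Since $L_3$ is embedded, limits of its secants are tangent to it. Hence
\[(0,0,X_\alpha(l))\in T_{(l,l,l)}L_3.\]
The image of $(\varepsilon,\varepsilon,\varepsilon)$ also lies in $L_3$. Since $L_3$ is isotropic, for every $\zeta\in T_xM$ we get
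\[0=\omega(X_\alpha(l),d\varepsilon(\zeta))=\alpha(ds\,d\varepsilon(\zeta))=\alpha(\zeta).\]
This contradicts $\alpha\neq0$. \qed

\medskip
Combining Theorems \ref{main} and \ref{sharp}, we obtain the following.

\begin{corollary}
For a Poisson manifold $(M,\Pi)$ the following are equivalent.
\begin{enumerate}
\item $\Pi$ is integrable by a symplectic groupoid.
\item It is integrated by a regular relational symplectic groupoid $(T^*M,L,\sigma)$ with $L$ embedded.
\item It is induced by some finite dimensional regular relational symplectic groupoid with $L$ embedded.
\end{enumerate}
\end{corollary}

\section{Extensions and perspectives}\label{persp}
As in \cite{Con}, the immersions that define our relations are in general not injective. Theorem \ref{sharp} shows that they cannot be embeddings when $\Pi$ is not integrable. We have not determined for which Poisson manifolds they can be chosen injective.

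The relation $L$ of Theorem \ref{main} depends on many choices, although its equivalence class does not. We do not know whether these choices can be made smoothly in a family of Poisson structures. This would be relevant to the quantization programme of \cite{Con}, since the whole family would then live on one fixed cotangent bundle.

\end{document}
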